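# Sidebands of the Driven Two-Dimensional Blume-Capel Ferromagnet Throughout Its Ordered Phase

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the kinetic Blume-Capel (BC) model in a field $H_b+H_0\cos(2\pi t/P)$ show two susceptibility peaks at nonzero bias [C. Mendes, G. M. Buendía, and P. A. Rikvold, arXiv:2408.17199]. We prove that these sidebands occur at long periods for every amplitude and at every point of the ordered phase, including points below the first-order line. Uniformly in the lattice size $L\ge K\ln P$, they lie at a distance of order $1/\ln P$ from $H_b=\pm H_0$, and their height is at least of order $\sqrt{\ln P}$. Between them we obtain the limiting susceptibility exactly, with an error bound. The peaks stay bounded as $L\to\infty$, and they do not require a crossover between single-droplet and multi-droplet switching. In the Ising limit we determine the sharp position, weight, and shape of the sideband. For a large fixed lattice we also prove that the scaled variance has sidebands.

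## I. INTRODUCTION

The BC model [1] is a ferromagnet with spins $0,\pm1$, in which a crystal field $D$ controls the density of zeros. When its ordered phase is driven by an oscillating field, the natural order parameter is the period-averaged magnetization $\langle Q\rangle$. Its conjugate field is a constant bias $H_b$.

Riego et al. [2] found in Co films that the response to the bias at long periods has two symmetric peaks. Buendía and Rikvold [3] reproduced these sidebands in Ising simulations. They proposed an arcsine approximation for $\langle Q\rangle$ at weak bias (see also Ref. [4]). By matching the reversal time to the period, they also obtained the heuristic law

$$P\sim L^{-a}\exp\left[\frac{\Xi_0}{b\,(H_0-|H_b^{\rm peak}|)}\right].\tag{1}$$

Here $\Xi_0/|h|$ is the free energy of a critical droplet in a field $h$, divided by the temperature. The pair $(a,b)$ is $(2,1)$ for single-droplet (SD) switching and $(0,3)$ for multi-droplet (MD) switching.

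Mendes, Buendía, and Rikvold [5] observed sidebands in BC simulations at five values of $D$ in the second-order region, and associated them with an SD-MD crossover. Further evidence comes from effective-field calculations [6] and experiments [7]. Reference [8] reviews the simulations. To our knowledge, the existence of sidebands has not been proved for any short-range model.

Rigorous results are available for constant fields. Schonmann [9] and Schonmann and Shlosman [10] determined the metastable lifetime of the planar Ising model. BC metastability has been analyzed as the temperature tends to zero [11], and Gunaratnam, Krachun, and Panagiotis [12] described the zero-field BC equilibrium phases.

The purpose of this work is to prove that sidebands occur throughout the ordered BC phase and to locate them. Bounds on $\langle Q\rangle$ alone do not control its derivative. We obtain pointwise control from an exact identity that compares a change of bias with a shift in time.

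Section II defines the model. Section III A states the results, Sec. III B treats nucleation in a constant field, and Sec. III C treats the driven system. Section IV summarizes what is proved and what is not.

## II. MODEL AND MONTE CARLO DYNAMICS

On an $L\times L$ torus, with $J=k_B=1$ and $\beta=1/T$, the Hamiltonian is

$$\mathcal H=-\sum_{\langle ij\rangle}S_iS_j-D\sum_iS_i^2-h(t)\sum_iS_i,\qquad h(t)=H_b+H_0\cos\frac{2\pi t}{P}.$$

We allow $D=+\infty$, which is the Ising model.

Each site has a rate-one Poisson clock. When it rings, the spin is redrawn from its conditional Gibbs distribution by inverting the distribution function at an independent uniform mark. This is the continuous-time version of the heat-bath algorithm of Ref. [5]. We run all processes with the same clocks and marks. The evolution is then nondecreasing in the initial state, the boundary spins, and the field.

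The spin at $(0,t)$ depends on the state at an earlier time $s$ only through nearest-neighbor paths of rings going backward in time. A path with $j$ steps exists with probability at most $[4(t-s)]^j/j!$. This *backward cone* therefore has radius $O(1+t-s)$, with an exponential tail.

The finite system has a unique $P$-periodic law, with averages denoted by $\langle\cdot\rangle$. We put $m(t)=L^{-2}\sum_iS_i(t)$ and $\bar m(t)=\langle m(t)\rangle$. The observables are those of Ref. [5]:

$$Q=\frac1P\int_0^Pm(t)\,dt,\qquad \chi^b=\frac{d\langle Q\rangle}{dH_b},\qquad \chi^Q=L^2\left[\langle Q^2\rangle-\langle|Q|\rangle^2\right].$$

Spin reversal combined with a half-period shift reverses $H_b$, and none of our estimates depends on where the cycle starts. We therefore take $0\le H_b\le2H_0$ and write

$$\delta=H_0-H_b,\qquad n=\ln P.$$

Throughout, $(T,D)$ lies in the *ordered phase*, the interior of the region where the spontaneous magnetization $m^*$ is positive. Positive constants $c,C,K$ depend only on $T,D,H_0$ unless stated otherwise, and may change from line to line. Constant fields satisfy $|h|\le3H_0$.

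Let $\Lambda_r=\{-r,\dots,r\}^2$ and $\partial\Lambda_r=\Lambda_r\setminus\Lambda_{r-1}$. Let $\mu^\pm_{r,h}$ be the Gibbs measures in $\Lambda_r$ with boundary spins $\pm1$. They satisfy the FKG inequality. For $h\ge0$ set $m_{\rm eq}(h)=\lim_r\mu^+_{r,h}(S_0)$. For $h<0$ set $m_{\rm eq}(h)=-m_{\rm eq}(-h)$. We write $\chi_{\rm eq}=m_{\rm eq}'$ away from zero.

A nearest-neighbor path is *non-plus* if all its spins are $0$ or $-1$. Let $\mathcal A_r$ be the event that such a path joins the origin to $\partial\Lambda_r$. Our equilibrium input is that the zero-field plus state satisfies

$$\mu^+(\mathcal A_r)\le Ce^{-c_0r}.\tag{2}$$

This is classical for the Ising model. For finite $D$ it follows from Ref. [12], where the ordered phase is the supercritical case of the quadrichotomy for the dilute random-cluster representation [13]. Thus, under the infinite-volume wired measure, $\Lambda_r$ has an open left-right crossing with probability at least $1-e^{-cr}$.

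To deduce Eq. (2), let $q$ be the probability of a dual arm of length $r$. By symmetry and FKG, arms to both the top and the bottom of the surrounding square occur with probability at least $q^2/16$. After a bounded extension, which costs a constant factor, they block an open crossing. Hence $q\le Ce^{-cr}$. Except with probability $Ce^{-cr}$, there is then an open circuit in $\Lambda_r$ that surrounds the origin and is joined to infinity. Its spins are all $+1$, so it prevents $\mathcal A_r$.

By monotonicity, Eq. (2) also holds in any domain containing $\Lambda_r$ with plus boundary spins and $h\ge0$.

## III. RESULTS AND ANALYSIS

### A. The kinetic Blume-Capel model at long periods

Define

$$\chi_\infty(H_b)=\frac{2m^*}{\pi\sqrt{H_0^2-H_b^2}}+\frac1{2\pi}\int_0^{2\pi}\chi_{\rm eq}(H_b+H_0\cos\theta)\,d\theta,\tag{3}$$

where the first term is omitted for $H_b>H_0$. The first term is the derivative of the arcsine approximation of Ref. [3]. The second is bounded, by Lemma 1 below.

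**Theorem 1.** *For every $(T,D)$ in the ordered phase and every $H_0>0$, there are constants $0<a_*<A_*$ and $K$ such that the following hold for all large $P$ and all $L\ge K\ln P$.*

*(i) Profile. If $\delta\ge A_*/n$, then $\chi^b=\chi_\infty(H_b)\,[1+O(1/(n\delta))]$. If $\delta\le-A_*/n$, then $\chi^b=\chi_\infty(H_b)+O(P^{-1/25})$.*

*(ii) Sidebands. The susceptibility $\chi^b$ has a local maximum with*

$$\frac{a_*}{\ln P}\le H_0-H_b^{\rm peak}\le\frac{A_*}{\ln P},\qquad \chi^b(H_b^{\rm peak})\ge c\sqrt{\ln P}.$$

*Every global maximum on $[0,2H_0]$ has $|\delta|<A_*/n$. The weight of this window is concentrated on its inner side:*

$$\int_{a_*/n}^{A_*/n}\chi^b\,d\delta\ge\frac c{\sqrt n},\qquad \int_{-A_*/n}^{a_*/n}\chi^b\,d\delta\le\frac Cn .$$

*(iii) No divergence with size. Uniformly in $L$ and $H_b$, $\chi^b\le CP^3$ and $\chi^Q\le CP^5$.*

In particular, the central value $\chi^b(0)$ has a finite limit as $P\to\infty$, while the peaks grow without bound.

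For the Ising model, let $W$ be the surface free energy of the Wulff droplet of unit area. Then $\Xi_0=W^2/(8m^*T)$.

**Theorem 2.** *Let $D=+\infty$, $T<T_c$, $L\ge KP$, and $u_c=\Xi_0/3$. For fixed $u>0$,*

$$\lim_{P\to\infty}\sqrt n\int_{H_0-u/n}^{H_0}\chi^b\,dH_b=\begin{cases}0,&u<u_c,\\[4pt] \dfrac{m^*}{\pi}\sqrt{\dfrac2{H_0}}\left(\sqrt{u-u_c}+\sqrt{u+u_c}\right),&u>u_c.\end{cases}\tag{4}$$

The limit jumps at $u_c$. Thus an interval of width $o(1/n)$ around $\delta=\Xi_0/(3\ln P)$ carries a weight asymptotic to $(2m^*/\pi)\sqrt{u_c/(H_0n)}$, and the maximum of $\chi^b/\sqrt n$ on it diverges. This is a precise form of the MD case of Eq. (1).

**Theorem 3.** *For every $(T,D)$ in the ordered phase and every $H_0>0$, let $L$ be large and $P\ge P_0(L)$. Then every global maximum of $\chi^Q$ on $[0,2H_0]$ has $|\delta|\le C/\ln L$. The maximum value is at least $c\sqrt{\ln L}$ times the value at zero bias.*

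### B. Nucleation

#### 1. Influence of the boundary

If $\mu$ satisfies the Gibbs equations in $\Lambda_r$ at field $h$, then

$$0\le\mu^+_{r,h}(S_0)-\mu(S_0)\le2\mu(\mathcal A_r).\tag{5}$$

The first inequality is monotonicity. For the second, reveal $\partial\Lambda_r$, the non-plus clusters in $\Lambda_r$ that meet it, and their neighbors. Outside $\mathcal A_r$, the origin is either revealed to be $+1$ or lies in an unrevealed subset of $\Lambda_r$ with plus boundary spins. In both cases its conditional mean is at least $\mu^+_{r,h}(S_0)$.

**Lemma 1.** *There is $a_0>0$ such that, for $r\le r'\le2r$ and $h\ge-a_0/r$,*

$$0\le\mu^+_{r,h}(S_0)-\mu^+_{r',h}(S_0)\le Ce^{-cr}.$$

*Moreover, $m_{\rm eq}$ is Lipschitz on $[0,\infty)$.*

*Proof.* For $h\ge0$, use Eqs. (2) and (5). For $-a_0/r\le h<0$, the density of $\mu^+_{r',h}$ with respect to $\mu^+_{r',0}$ is at most $e^{2\beta|h||\Lambda_{2r}|}\le e^{50\beta a_0r}$. Take $a_0=c_0/(100\beta)$.

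Next let $h\ge0$ and $x\in\partial\Lambda_{r+1}\subset\Lambda_R$. Applying Eq. (5) to $\mu^+_{R,h}$ conditioned on $S_x$ gives

$$\mathrm{Cov}(S_0,S_x)\le4\mu^+_{R,h}(\mathcal A_r)\le Ce^{-c_0r}.$$

Summing over $x$ bounds $\partial_h\mu^+_{R,h}(S_0)$ uniformly in $R$ and $h$. ∎

The next lemma shows that a field $h$ overcomes an opposing boundary within a distance $O(1/|h|)$. Results of this kind for the Ising model are in Ref. [14]. The last step of the proof uses the minimal-section idea of Ref. [15].

**Lemma 2.** *There is $A_0$ such that, for $r\ge A_0/|h|$,*

$$w_h(r):=\mu^+_{r,h}(S_0)-\mu^-_{r,h}(S_0)\le Ce^{-cr}.$$

*Proof.* By symmetry take $h>0$. Write $\nu_g=\mu^-_{3r,g}$. Since $w_h$ is nonincreasing in $r$, Eq. (5) shows that it suffices to prove $\nu_h(\mathcal A_r)\le Ce^{-cr}$.

Put $\eta=c_0/(8\beta)$, and let $M$ be the total spin in $\Lambda_{3r}$. Let $Y$ count the sites of $\Lambda_{2r}$ that are joined to distance $k$ by a non-plus path. By Eq. (2), we can fix $k$ so that $\mu^+_{3r,g}(Y)\le\eta r^2/4$ for all $g\ge0$. Taking $A_0$ large ensures $r\ge k$. The function $Y$ is decreasing, and changing one spin changes it by at most $|\Lambda_k|$.

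*Step 1: the mean of $Y$.* The logarithms of the plus and minus partition functions differ by $O(r)$ at every field. Integrating their derivatives over $[h/4,h/2]$ gives some $g_0$ in this interval with

$$\mu^+_{3r,g_0}(M)-\nu_{g_0}(M)\le Cr/h.$$

In a monotone coupling, the left side bounds the mean number of disagreements. For $A_0$ large, it follows that $\nu_g(Y)\le\eta r^2/2$ for all $g\ge h/2$.

*Step 2: the tail of $Y$.* Let $E=\{Y\ge\eta r^2\}$. By FKG, $\nu_g(\cdot\,|E)$ can be coupled below $\nu_g$. The means of $Y$ in this coupling differ by at least $\eta r^2/2$, so

$$\partial_g\ln\nu_g(E)=\beta\,[\nu_g(M|E)-\nu_g(M)]\le-\frac{\beta\eta r^2}{2|\Lambda_k|}.$$

Integration over $[h/2,h]$ gives $\nu_h(E)\le e^{-cr}$.

*Step 3: a thin section.* For $r<j\le2r$, let $G_j$ consist of the sites joined to $\partial\Lambda_{3r}$ by a non-plus path in $\Lambda_{3r}\setminus\Lambda_{j-1}$. Put $Z_j=G_j\cap\partial\Lambda_j$. Since $\sum_j|Z_j|\le Y$, outside $E$ some $j$ has $|Z_j|\le\eta r$.

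For fixed $j$, reveal $\partial\Lambda_{3r}$, the set $G_j$, and its neighbors outside $\Lambda_{j-1}$. The unrevealed region contains $\Lambda_r$, and its boundary spins are plus except on $Z_j$. Replacing those spins by plus changes probabilities by a factor at most $e^{4\beta|Z_j|}$. Equation (2) now gives

$$\nu_h(\mathcal A_r)\le\nu_h(E)+Cr\,e^{4\beta\eta r-c_0r}\le Ce^{-cr}.\qquad∎$$

#### 2. Magnetization reversal and decay in a constant field

Let $X^\pm_t$ be the processes on the torus started from all plus and all minus. Put $\rho_h(t)=\mathbb E[X^+_t(0)-X^-_t(0)]$, which is nonincreasing in $t$, and set $\tau=P^{1/50}$.

With any boundary spins, the dynamics in $\Lambda_\ell$ has spectral gap at least $e^{-C\ell}$. This is the canonical-path bound of Ref. [9]: two configurations are joined by changing spins in lexicographic order, and only $O(\ell)$ bonds ever separate changed from unchanged sites. The argument applies equally to three spin values. Every configuration has probability at least $e^{-C\ell^2}$, so

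$$\text{the total-variation distance to equilibrium at time }e^{C_1\ell}\text{ is at most }e^{-\ell}.\tag{6}$$

**Lemma 3.** *(a) Given $u,\gamma>0$, there is $K=K(u,\gamma)$ with the following property. For large $P$, $L\ge Kn$, and $|h|\ge u/n$, the bound $\rho_h(t)\le P^{-\gamma}$ implies $\rho_h(Kt)\le P^{-10}$. Also, the equilibrium magnetization of the torus is within $P^{-10}$ of $m_{\rm eq}(h)$.*

*(b) There is $A_1$ such that $\rho_h(\tau)\le P^{-10}$ for large $P$, $L\ge Kn$, and $|h|\ge h_1:=A_1/n$.*

*Proof.* We use the recursion of Martinelli and Olivieri [16]. For $L\ge2r+3$,

$$\rho_h(2t)\le2|\Lambda_r|\,\rho_h(t)^2+2w_h(r).\tag{7}$$

To see this, compare $X^+$ with a stationary process $X$. They disagree somewhere in $\Lambda_r$ at time $t$ with probability at most $|\Lambda_r|\rho_h(t)$. In that case their conditional mean difference at $(0,2t)$ is at most $\rho_h(t)$.

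Otherwise, both lie between the two evolutions in $\Lambda_r$ that start from $X_t$ with plus and minus boundary spins. The law of $X_t$ in $\Lambda_r$ lies between $\mu^-_{r,h}$ and $\mu^+_{r,h}$, which are stationary for these evolutions. This case therefore contributes at most $w_h(r)$. Adding the analogous bound for $X-X^-$ proves Eq. (7).

For (a), use Lemma 2 to choose $r=O(n)$ with $w_h(r)\le P^{-11}$. Each use of Eq. (7) multiplies the exponent $\gamma$ by at least $3/2$ until it reaches $10$. Both equilibrium magnetizations lie between $\mu^-_{r,h}(S_0)$ and $\mu^+_{r,h}(S_0)$.

For (b), put $\ell=\lfloor\varepsilon n\rfloor$ with $\varepsilon=1/(100C_1)$, and take $A_1=2A_0/\varepsilon$. Comparison with the box dynamics and Eq. (6) give

$$\rho_h(P^{1/100})\le w_h(\ell)+4e^{-\ell}\le P^{-\gamma}$$

for some $\gamma>0$. Now apply (a). ∎

**Lemma 4.** *There is $0<a_1\le A_1$ such that, for large $P$, $L\ge Kn$, and $h=-a_1/n$,*

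$$\mathbb E X^+_t(0)\ge m^*-C(\ln n)^2/n\qquad(t\le2P).$$

*Proof.* Take $r=\lceil K'n\rceil$, with $K'$ chosen below, and require $a_1\le a_0/(2K')$. For each $x$, let $Z^x$ be the stationary process in $x+\Lambda_r$ with plus boundary spins, constructed from the common updates since time $-\infty$.

If $y$ is a neighbor of $x$, both $Z^x_t(y)$ and $Z^y_t(y)$ lie between the corresponding processes in $y+\Lambda_{r+1}$ and $y+\Lambda_{r-1}$. By Lemma 1 they differ with probability at most $Ce^{-cr}$.

Define $Z_t(x)=Z^x_t(x)$. Call a ring at $x$ *faulty* if $Z^x(y)\ne Z^y(y)$ just before it, for some neighbor $y$. At every other ring, $Z$ follows the true update rule.

Faulty rings occur at mean rate at most $Ce^{-cr}$ per site. The backward cone of $(0,t)$ therefore contains one with probability at most $CP^3e^{-cr}$. This is below $1/P$ for $K'$ large. In their absence, $Z_t(0)\le X_t^+(0)$. Hence

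$$\mathbb EX^+_t(0)\ge\mu^+_{r,h}(S_0)-2/P.$$

Summing Lemma 1 over dyadic scales replaces $r$ by $r_0=\lceil C\ln n\rceil$, with error $O(1/n)$. Finally,

$$\mu^+_{r_0,h}(S_0)\ge\mu^+_{r_0,0}(S_0)-Cr_0^2|h|\ge m^*-Cr_0^2/n.\qquad∎$$

### C. Response of the driven system

#### 1. Loss of memory

Given the updates in $(s,t]$, the spin at $(0,t)$ is a monotone function of the configuration at time $s$. Let $U(s,t)$ be the set of sites on which this function depends, the update support of Ref. [17]. Put $\kappa(s,t)=\mathbb E|U(s,t)|$. Independence of disjoint time intervals and translation invariance give

$$\kappa(s,t)\le\kappa(s,s')\,\kappa(s',t)\qquad(s\le s'\le t).$$

The support lies in the backward cone, and it is empty if the all-plus and all-minus evolutions agree at $(0,t)$. If they disagree with probability $p$, the Cauchy-Schwarz inequality gives

$$\kappa(s,t)\le C(1+t-s)^2\sqrt p.\tag{8}$$

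Suppose $|h(t)|\ge h_1$. On $[t-\tau,t]$, freeze the field at the value $h(t)$. This can alter an update only if its mark lies within $O(\tau/P)$ of one of finitely many thresholds. The cone contains $O(\tau^3)$ updates on average. Thus the driven and frozen rules agree throughout the cone, except with probability $O(\tau^4/P)$. Lemma 3 and Eq. (8) yield

$$\kappa(t-\tau,t)\le P^{-1/3},\qquad|\bar m(t)-m_{\rm eq}(h(t))|\le P^{-9/10}.\tag{9}$$

Call $t$ *fast* if $|h(t)|\ge2h_1$, and *slow* otherwise. At a fast time, Eq. (9) applies to sixty consecutive intervals, so $\kappa(t-60\tau,t)\le P^{-20}$. Every period contains a fast time. Submultiplicativity therefore gives

$$\kappa(s,t)\le CP^2e^{-(t-s)/P}.\tag{10}$$

Let $t^-$ be the last fast time not after $t$, minus $60\tau$. Splitting at $t^-$ and at that fast time gives

$$\kappa(t^-,t)\le P^{-10},\qquad\int_{-\infty}^{t^-}\kappa(s,t)\,ds\le P^{-10}.\tag{11}$$

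At a slow time, the field on $[t-\tau,t]$ lies between $\pm3h_1$. Comparison with these constant fields, using Lemmas 1 and 3, shows that

$$|\bar m(t)|\le m^*+C/n\qquad(t\text{ slow}).\tag{12}$$

#### 2. The susceptibility profile

Let $\mathcal L_h$ be the generator and $\mathcal P_{s,t}$ the transition operator. Define the response kernel

$$R(t,s)=\big\langle(\partial_h\mathcal L_{h(s)})\,\mathcal P_{s,t}S_0\big\rangle,$$

where the average is over the configuration at time $s$.

The function $\mathcal P_{s,t}S_0$ is increasing, and raising the field raises the updated spin stochastically. Changing spin $x$ changes this function by at most $2\,\mathrm{Prob}[x\in U(s,t)]$. Therefore

$$0\le R(t,s)\le C\kappa(s,t).$$

By Duhamel's formula, a periodic perturbation $h\to h+\epsilon f$ changes $\bar m(t)$ to first order by $\epsilon\int_{-\infty}^tR(t,s)f(s)\,ds$. The term from the remote past vanishes because the finite chain forgets its initial state. The choice $f=1$ changes the bias, while $f=h'$ translates the periodic state in time. Consequently,

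$$\chi^b=\frac1P\int_0^P\chi(t)\,dt,\qquad\chi(t):=\int_{-\infty}^tR(t,s)\,ds,\tag{13}$$

$$\bar m'(t)=\int_{-\infty}^tR(t,s)\,h'(s)\,ds.\tag{14}$$

Since $R\ge0$, Eq. (14) determines $\chi(t)$ whenever $h'$ is nearly constant over the memory interval $[t^-,t]$. No description of the droplets is needed.

*Proof of Theorem 1(iii).* Equations (10) and (13) give $\chi^b\le CP^3$. An update at time $s$ changes the conditional expectation of $Q$ by at most

$$\frac2{L^2P}\int_{\max(s,0)}^P\kappa(s,t)\,dt.$$

Updates occur at total rate $L^2$. Summing the squared martingale increments and using Eq. (10) gives $\chi^Q\le L^2\,\mathrm{Var}\,Q\le CP^5$. ∎

*Proof of Theorem 1(i).* We prove the estimates for $|\delta|\ge8h_1$. Put $\omega=2\pi/P$ and divide the cycle into three parts.

*Turning points.* Times with $|\sin\omega t|<P^{-1/10}$ are fast. At any fast time, Eqs. (8) and (11) give $\chi(t)\le C\tau^3$. These times therefore contribute $O(P^{-1/10}\tau^3)=O(P^{-1/25})$ to $\chi^b$.

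*Other fast times.* Here $|h'(t)|\ge cP^{-11/10}$, and $h'(s)/h'(t)=1+O(\tau P^{-9/10})$ on $[t^-,t]$. Equations (11) and (14) imply

$$\chi(t)=\frac{\bar m'(t)}{h'(t)}+O(P^{-4/5}).$$

These times form at most four intervals. On each, the supremum and total variation of $1/h'$ are $O(P^{11/10})$. Integration by parts with Eq. (9) gives

$$\frac1P\int\chi(t)\,dt=\frac1P\int\chi_{\rm eq}(h(t))\,dt+O(P^{-4/5}).$$

If $\delta\le-8h_1$, every time is fast and the proof is complete.

*Slow times.* If $\delta\ge8h_1$, there are two slow intervals $I$. For $t\in I$ and $s\in[t^-,t]$ we have $|h(s)|\le3h_1$. The derivative $h'(s)$ has a fixed sign, and

$$|h'(s)|=\omega\sqrt{(\delta+h(s))(H_0+H_b-h(s))}=\omega\sqrt{H_0^2-H_b^2}\,\big[1+O(h_1/\delta)\big].$$

The last factor is also bounded away from zero.

The endpoints of $I$ are fast. By Eq. (9) and Lemma 1, $\bar m$ changes across $I$ by $2m^*+O(h_1)$ in absolute value. Integrating Eq. (14) and using $R\ge0$ yields

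$$\frac1P\int_I\chi(t)\,dt=\frac{m^*}{\pi\sqrt{H_0^2-H_b^2}}\,\big[1+O(h_1/\delta)\big].$$

The slow intervals occupy a fraction $O(h_1/\sqrt\delta)$ of the cycle, so their share of the integral in Eq. (3) is absorbed in this error. The powers of $1/P$ are absorbed as well, since $\chi_\infty\ge2m^*/(\pi H_0)$. Adding the three parts proves (i). ∎

#### 3. Dependence of $|H_b^{\rm peak}|$ on $P$

Define

$$Q_+(H_b)=\frac1P\int_0^Pm_{\rm eq}\big(\max\{h(t),0\}\big)\,dt.$$

By Lemma 1, this function is Lipschitz with a constant independent of $P$.

*Proof of Theorem 1(ii).* If $\delta\le a_1/n$, the field never falls below $-a_1/n$. By Eq. (11) we may start the system from all plus at time $t^-$, with negligible error. Monotonicity and Lemma 4 then give $\bar m(t)\ge m^*-C(\ln n)^2/n$.

Slow times occupy a fraction $O(n^{-1/2})$ of the cycle, and all fast times have positive field. Together with Eqs. (9) and (12), this gives

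$$\langle Q\rangle=Q_+(H_b)+O\big(n^{-3/2}(\ln n)^2\big)\qquad(\delta\le a_1/n).\tag{15}$$

At $\delta=8h_1$, the field is below $-2h_1$ during a fraction at least $c/\sqrt n$ of the cycle. There $\bar m\le-m^*+o(1)$. Equations (9) and (12) give

$$\langle Q\rangle\le Q_+(H_b)-c/\sqrt n\qquad(\delta=8h_1).$$

Thus $\chi^b$ has weight at least $c/\sqrt n$ on $a_1/n\le\delta\le8h_1$. It reaches a value at least $c_1\sqrt n$ somewhere in that interval.

By the proof of (i), $\chi^b\le C/\sqrt\delta$ for $\delta\ge8h_1$, and $\chi^b\le C$ for $\delta\le-8h_1$. Choose $A_*\ge8A_1$ so large that $\chi^b\le c_1\sqrt n/2$ whenever $|\delta|\ge A_*/n$. This locates all global maxima.

Put $a_*=a_1/2$. The first weight bound follows from $\chi^b\ge0$, and the second from Eq. (15). Equation (15) also supplies $\delta_0\in[a_*/n,a_1/n]$ at which $\chi^b\le C$. The maximum of $\chi^b$ on $[\delta_0,A_*/n]$ is therefore attained in the interior. ∎

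*Proof of Theorem 2.* We use the theorem of Schonmann and Shlosman [10], written in our normalization. Start the Ising model on $\mathbb Z^2$ from all minus in a field $h>0$, and observe it at time $e^{\lambda/h}$. As $h\downarrow0$, its mean spin tends to $-m^*$ if $\lambda<u_c$. If $\lambda>u_c$, its mean spin is within $Ce^{-c/h}$ of $m_{\rm eq}(h)$, with constants depending on $\lambda$.

For $L\ge KP$, the cone estimate transfers these statements to the torus up to time $P$. They have two consequences.

**(M)** If $0<u''<u_c$, a uniform initial state in an opposing field of magnitude $u''/n$ keeps magnetization at least $m^*-o(1)$ in its original direction up to time $P$.

**(R)** If $|h|=u'/n$ with $u'>u_c$, then $\rho_h(t)\le P^{-10}$ for some $t=o(P/\sqrt n)$.

For (M), choose $\lambda\in(u'',u_c)$ and use monotonicity in time. For (R), take $h>0$ and $\lambda\in(u_c,u')$. At time $P^{\lambda/u'}$, the mean of $X^-(0)$ is within a negative power of $P$ of $m_{\rm eq}(h)$. The same holds for $X^+(0)$, by Lemma 1 and Eq. (6) in a box whose radius is a small multiple of $n$. Lemma 3(a) then gives (R).

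Now set $\delta=u/n$ and $\omega t=\pi+z/\sqrt n$. Uniformly for bounded $z$,

$$n\,h(t)\longrightarrow-u+H_0z^2/2.$$

For $u>u_c$, put

$$z_-=-\sqrt{2(u-u_c)/H_0},\qquad z_+=\sqrt{2(u+u_c)/H_0}.$$

Equations (9) and (12) give $|\bar m(t)|\le m^*+o(1)$ for bounded $z$. There are three cases.

1. Suppose $u<u_c$, or $z<z_-$. Since time $-60\tau$, the field has stayed above $-u''/n$ for some $u''<u_c$. Time $0$ is fast, so we may start from all plus at $-60\tau$. By (M), $\bar m(t)\to m^*$.

2. Suppose $z>z_+$. For some $u'>u_c$, the field has exceeded $u'/n$ during the preceding interval of length of order $P/\sqrt n$. By (R), $\bar m(t)\to m^*$.

3. Suppose $z_-<z<z_+$. There is an earlier interval $[s_1,s_2]$, of length of order $P/\sqrt n$, on which $h\le-u'/n$ for some $u'>u_c$. On $[s_2,t]$ we have $h\le u''/n$ for some $0<u''<u_c$. Bound the system above by the process with these two constant fields. By (R) and Eq. (8), that process has $\kappa(s_1,t)=O(1/P)$, so we may start it from all minus. It then lies below the process started from all minus in the constant field $u''/n$. By (M), $\bar m(t)\to-m^*$.

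Outside a bounded range of $z$, all times are fast and the field is positive. Equation (9) and bounded convergence give

$$\sqrt n\,\big[Q_+(H_b)-\langle Q\rangle\big]\longrightarrow\frac{m^*}\pi\,(z_+-z_-)$$

for $u>u_c$, and the limit is zero for $u<u_c$. By Eq. (15), the value of $\langle Q\rangle$ at bias $H_0$ is $Q_+(H_0-u/n)+O(1/n)$. This proves Eq. (4). ∎

#### 4. The scaled variance at fixed size

*Proof of Theorem 3.* At fixed $L$, time correlations decay exponentially, uniformly in $P$ and $H_b$. At fixed time separation they approach their frozen-field values as $P\to\infty$. Dominated convergence gives, uniformly in $H_b$,

$$P\,\mathrm{Var}\,Q\longrightarrow V(H_b)=\frac1\pi\int_{|h-H_b|<H_0}\frac{v(h)\,dh}{\sqrt{H_0^2-(h-H_b)^2}},\tag{16}$$

where $v(h)=2\int_0^\infty\mathrm{Cov}_h(m(0),m(t))\,dt$.

Let $\mathcal E$ be the Dirichlet form at constant field $h$, and put $\phi=\int_0^\infty(\mathcal P_{0,t}m-\langle m\rangle_h)\,dt$. Then

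$$v=2\mathcal E(\phi,\phi),\qquad \mathrm{Var}_h\,m=\mathcal E(\phi,m),\qquad \mathcal E(m,m)\le2/L^2.$$

One spin changes $\phi$ by at most $2L^{-2}\int_0^\infty\kappa(0,t)\,dt$. With the Cauchy-Schwarz inequality, this gives

$$L^2(\mathrm{Var}_h\,m)^2\le v(h)\le\frac4{L^2}\left[\int_0^\infty\kappa(0,t)\,dt\right]^2.\tag{17}$$

Apply Lemma 3(b) with $L$ in place of $P$, and put $h_2=A_1/\ln L$. For $|h|\ge h_2$, Eq. (8) and submultiplicativity bound the integral in Eq. (17) by $CL^{3/50}$. Hence $v(h)\le CL^{-47/25}$ there.

By Lemma 2, the equilibrium magnetization of the torus changes by at least $m^*$ across $|h|\le4A_0/L$. Its derivative is $\beta L^2\,\mathrm{Var}_h\,m$. The lower bound in Eq. (17) and Cauchy-Schwarz therefore give

$$\mathcal V:=\int_{-h_2}^{h_2}v(h)\,dh\ge c/L\gg L^{-47/25}.$$

Equation (16) now yields three bounds:

- At $\delta=h_2$, we have $V\ge c\mathcal V/\sqrt{h_2}$.
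- For $\delta\ge2h_2$, we have $V\le C\mathcal V/\sqrt\delta$.
- For $\delta\le-h_2$, we have $V\le CL^{-47/25}$.

Finally, $\chi^Q\le L^2\,\mathrm{Var}\,Q$ at every bias, and the difference is at most $4L^2\,\mathrm{Prob}(Q<0)$. At $\delta=h_2$, the limit of $\langle Q\rangle$ is positive, because the finite-volume equilibrium magnetization is odd and strictly increasing in $h$. The fourth-moment bound for an exponentially mixing chain gives $\mathrm{Prob}(Q<0)=O(P^{-2})$ at fixed $L$. Thus $P\chi^Q/L^2\to V$ at this bias. The three bounds prove the theorem. ∎

## IV. SUMMARY AND CONCLUSION

We have proved that the susceptibility sidebands observed in Ref. [5] occur at long periods throughout the ordered BC phase, for every amplitude. Their distance from $\pm H_0$ is of order $1/\ln P$. They grow without bound with $P$, but remain bounded in $L$ at fixed $P$. The disappearance of the peaks reported in Ref. [5] for large $H_0$, at four times the critical period, therefore cannot persist to longer and longer periods.

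Theorem 1 also applies as $L\to\infty$ at fixed $P$. Influence then travels only a distance $O(P)$ per cycle, so a single droplet cannot reverse the sample at any bias. An SD-MD crossover can accompany the peaks in a finite sample, but it is not necessary for them. The proof supports the criterion of Ref. [3], that the reversal time in the strongest opposing field must match the period.

The results have the following limits.

- The constants are not evaluated, so the theorems give no numerical predictions at the simulated periods.
- The sharp coefficient $\Xi_0/3$ is proved only in the Ising limit. For finite $D$ we obtain matching orders, and the proof of Theorem 2 would give the coefficient from a BC version of the lifetime law of Ref. [10].
- The SD case of Eq. (1) is not proved.
- Theorem 1(ii) bounds the weight on the outer side of the peak, but does not exclude narrow spikes of small weight there.
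- Sidebands of $\chi^Q$ are proved only at fixed size and sufficiently long period.
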